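\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\WCC}{\underline{\mcC}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\comb}{Comb}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Torsion divisors and the argument principle]{Torsion divisors of plane curves and the argument principle}
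\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal, Bannai, Shirane and Tokunaga attached torsion divisor classes to a plane curve with a smooth component, and proved that the relations among these classes are invariants of the embedded topology. We give a short proof of their criterion which uses no branched covers. A relation holds exactly when certain intersection numbers are divisible by a fixed integer, and homeomorphisms preserve these numbers up to sign. We also obtain their Zariski $4$-tuple without computer calculations, starting from an arbitrary smooth quartic.
\end{abstract}

\maketitle

\section*{Introduction}

Two curves in the complex projective plane $\PP^2$ can have the same combinatorics and still be embedded in topologically different ways. This phenomenon goes back to Zariski \cite{zariski}, and such curves are said to form a \emph{Zariski pair} (see Definition~\ref{def:tuple}, and \cite{survey} for a survey). The first examples were detected by the fundamental group of the complement and by invariants derived from it. Two later families of invariants can succeed even when this group is abelian. \emph{Linking invariants} \cite{afg,gm} record the homology classes of loops lying on one part of the curve in the complement of the other part. \emph{Splitting invariants} \cite{shirane2017,shirane2018} record how one part decomposes in a cover branched along the other.

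Many examples contain a smooth curve of positive genus and are governed by torsion points of its Jacobian. This is the case for a cubic with three inflectional tangents \cite{artal94}, for a cubic with pairs of tangent lines \cite{bt}, and for Shimada's unions of a cubic and a smooth contact curve \cite{shimada2003}, which Shirane \cite{shirane2017} distinguished by splitting numbers. Artal, Bannai, Shirane and Tokunaga \cite{abst} found a criterion covering these cases. To a curve $D+\mcC_1+\dots+\mcC_k$ with $D$ smooth they attach $n$-torsion classes $\ft_1,\dots,\ft_k\in\pic^0(D)$, and they show that the group of relations among the $\ft_j$ is a topological invariant.

The proof in \cite{abst}, like that of its variant in \cite{abst2}, goes through a family of cyclic branched covers of $\PP^2$. It combines a local study of the images of meridians, the topological invariance of splitting numbers \cite[Proposition~1.3]{shirane2017}, and a formula for splitting numbers due to Guerville-Ball\'e and Shirane \cite[Theorem~2.1]{gs}. That formula is in turn proved by blowing up the plane, normalizing the cover and reducing to results of \cite{shirane2017} on simple cyclic covers.

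In this paper, we deduce the criterion from one equivalence:
\[
\sum_j a_j\ft_j=0
\quad\Longleftrightarrow\quad
\begin{array}{l}
n \text{ divides } \sum_j a_j\,(S\cdot\mcC_j) \text{ for every $2$-chain $S$ in $\PP^2$}\\
\text{whose boundary lies in } D\setminus\bigcup_j\mcC_j .
\end{array}
\]
By the argument principle, both sides say that a certain rational function has an $n$-th root on $D$. The right-hand side is topological, since a homeomorphism multiplies all the numbers $S\cdot\mcC_j$ by one sign. None of the three ingredients above is needed.

The idea of testing loops on $D$ against the other components comes from the linking invariant of Guerville-Ball\'e and Meilhan \cite{gm}. The closest earlier result is \cite[Theorem~2.5]{gs}, which identifies a linking index with a splitting number for a union of two smooth curves. The correspondence between $n$-torsion classes and $n$-th roots of functions is classical Kummer theory, and the use of positivity to obtain a common sign appears in \cite[Remark~3.5]{abst}. Our contribution is the direct passage from torsion classes to intersection numbers.

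We also simplify the main application in \cite{abst}, a Zariski $4$-tuple formed by quartics and sextics. There the four curves are built by three different constructions, the last of which relies on a computer calculation over a number field. We choose the torsion class first, as Shimada \cite{shimada2003} does for cubics, and get all four from the theorems of Riemann--Roch and Bertini.

The paper is arranged in five sections. Section~\ref{sec:main} contains the statements, and Section~\ref{sec:setting} the definitions and the standard facts that we use. The criterion is proved in Section~\ref{sec:proofs}. In Section~\ref{sec:remarks} we recover the formula for splitting numbers and explain how to allow singular $D$; nothing else depends on that section. The Zariski tuples are constructed in Section~\ref{sec:example}.

\section{Main results}\label{sec:main}

Plane curves are reduced and possibly reducible. Consider a plane curve with a decomposition
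\[
\WCC=D+\mcC_1+\dots+\mcC_k,\qquad [\WCC]:=(D;\mcC_1,\dots,\mcC_k),
\]
where $D$ is smooth of degree $d_0$ and $\deg\mcC_j=d_j$. Let $n=n_{[\WCC]}$ be the greatest common divisor of $d_1,\dots,d_k$ and of all the local intersection numbers $(\mcC_j\cdot D)_P$. Take a line $L\not\subset\WCC$ and define divisors on $D$ by
\[
\fo_D:=L|_D,\qquad \ft_j=\ft_j[\WCC]:=\frac1n\,\mcC_j|_D-\frac{d_j}{n}\,\fo_D .
\]
The class of $\ft_j$, also written $\ft_j$, is independent of $L$ and lies in the $n$-torsion subgroup $\pic^0(D)[n]$. Put
\[
\tau_{[\WCC]}:\ZZ^{\oplus k}\to\pic^0(D)[n],\qquad
\bm a=(a_1,\dots,a_k)\mapsto a_1\ft_1+\dots+a_k\ft_k,
\]
and let $G[\WCC]$ be its image. A permutation $\rho$ of $\{1,\dots,k\}$ acts on $\ZZ^{\oplus k}$ by sending the standard basis vector $\bm e_j$ to $\bm e_{\rho(j)}$.

\begin{prop}\label{prop:main}
Let $[\WCC_i]=(D_i;\mcC_{i,1},\dots,\mcC_{i,k})$ $(i=1,2)$ be decompositions as above with $n_{[\WCC_1]}=n_{[\WCC_2]}$. Suppose that a homeomorphism $h:\PP^2\to\PP^2$ and a permutation $\rho$ satisfy $h(D_1)=D_2$ and $h(\mcC_{1,j})=\mcC_{2,\rho(j)}$ for all $j$. Then
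\[
\ker\tau_{[\WCC_1]}=\ker\big(\tau_{[\WCC_2]}\circ\rho\big).
\]
In particular, $G[\WCC_1]\cong G[\WCC_2]$.
\end{prop}

In the terminology of Subsection~\ref{subsec:comb}, this gives the criterion for Zariski pairs.

\begin{thm}\label{thm:main}
Let $[\WCC_1]$ and $[\WCC_2]$ be decompositions as above, with the same $k$ and the same $n$, of two curves with the same combinatorics. Suppose that
\begin{enumerate}[label=\rm(\arabic*)]
\item every equivalence map $\comb(\WCC_1)\to\comb(\WCC_2)$ is admissible, and
\item $\ker\tau_{[\WCC_1]}\ne\ker(\tau_{[\WCC_2]}\circ\rho)$ for every admissible permutation $\rho$.
\end{enumerate}
Then $(\WCC_1,\WCC_2)$ is a Zariski pair.
\end{thm}

\begin{cor}\label{cor:main}
Write $\ft_{i,j}:=\ft_j[\WCC_i]$. Theorem~{\rm\ref{thm:main}} remains true if {\rm(2)} is replaced by any one of the following conditions:
\begin{enumerate}[label=\rm(\roman*)]
\item $G[\WCC_1]\not\cong G[\WCC_2]$;
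\item $k=1$ and $\ord(\ft_{1,1})\ne\ord(\ft_{2,1})$;
\item for every admissible $\rho$ there is an index $j$ with $\ord(\ft_{1,j})\ne\ord(\ft_{2,\rho(j)})$.
\end{enumerate}
\end{cor}

\begin{rem}
These are Proposition~1.1 (in contrapositive form), Theorem~1.2 and Corollary~1.3 of \cite{abst}. The homeomorphism $h$ need not be differentiable, and it need not preserve the orientations of the curves.
\end{rem}

The last result contains \cite[Theorem~1.5]{abst}, and adds that the quartic can be prescribed.

\begin{thm}\label{thm:example}
For every smooth quartic $D$ there are smooth sextics $C_1$, $C_2$, $C_3$, $C_6$ such that $(D\cdot C_\nu)_P=6$ at each $P\in D\cap C_\nu$, and the curves $D+C_\nu$ form a Zariski $4$-tuple.
\end{thm}

\section{Settings}\label{sec:setting}

\subsection{Combinatorics and Zariski tuples}\label{subsec:comb}

We use the notions of \cite[Subsection~2.1]{abst}.

\begin{defin}\label{def:tuple}
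The \emph{combinatorics} $\comb(\mcC)$ of a plane curve $\mcC$ is the dual graph of its total transform under the minimal embedded resolution. The vertices are weighted by self-intersection numbers, and those coming from irreducible components of $\mcC$ are marked. An \emph{equivalence map} is an isomorphism of such weighted marked graphs, and two curves have the \emph{same combinatorics} if one exists. A \emph{Zariski $N$-tuple} (a \emph{Zariski pair} if $N=2$) consists of $N$ curves $\mcC$ with the same combinatorics such that no two of the pairs $(\PP^2,\mcC)$ are homeomorphic.
\end{defin}

\begin{defin}
Given $[\WCC_1]$ and $[\WCC_2]$, an equivalence map $\comb(\WCC_1)\to\comb(\WCC_2)$ is \emph{admissible} if it sends $D_1$ to $D_2$ and, for some permutation $\rho$, sends the components of $\mcC_{1,j}$ onto those of $\mcC_{2,\rho(j)}$ for every $j$. The permutations arising in this way are also called \emph{admissible}.
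\end{defin}

A homeomorphism $h:(\PP^2,\WCC_1)\to(\PP^2,\WCC_2)$ induces an equivalence map which acts on irreducible components as $h$ does. This is the classical fact that the topological type of a plane curve germ determines its resolution graph (see \cite[\S8]{bk} and \cite{survey}). It is part of the setting of \cite{abst}, and we use it only to pass from Proposition~\ref{prop:main} to Theorem~\ref{thm:main}.

\subsection{Intersection numbers and winding numbers}\label{subsec:int}

Chains are singular chains with integer coefficients. If $X$ is a closed oriented $4$-manifold and $Y\subset X$ is homeomorphic to a finite complex, Poincar\'e--Lefschetz duality gives $H_2(X,X\setminus Y)\cong H^2(Y)$ \cite[Chapter~VI, \S8]{bredon}. An irreducible plane curve $C$ is a closed connected oriented surface with finitely many identifications of points, so $H^2(C)=\ZZ$. Thus duality is an \emph{isomorphism}
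\begin{equation}\label{eq:dual}
H_2(\PP^2,\PP^2\setminus C)\xrightarrow{\ \cong\ }\ZZ,\qquad [S]\mapsto S\cdot C .
\end{equation}
Here $S$ is a $2$-chain whose boundary misses $C$, and $S\cdot C$ is the usual intersection number. For $S$ in general position, it counts the intersection points with signs. We extend it to divisors by linearity. For a line $L$, regarded as a $2$-cycle, $L\cdot C=\deg C$.

If $f$ is a continuous function with values in $\CC^*$ and $\gamma$ is a $1$-cycle in its domain, the \emph{winding number} $w(f,\gamma)$ is the class of $f(\gamma)$ in $H_1(\CC^*)=\ZZ$. Let $f\neq0$ be a rational function on $\PP^2$, and let $S$ be a $2$-chain whose boundary misses the support of $\dv f$. The argument principle states that
\begin{equation}\label{eq:arg}
w(f,\partial S)=S\cdot\dv f .
\end{equation}
Indeed, put $S$ in general position and remove a small disk around each intersection point. Since $f$ maps the remaining chain into $\CC^*$, the number $w(f,\partial S)$ is the sum of the winding numbers along the boundaries of the disks. A point of sign $\pm1$ on a component of multiplicity $m$ in $\dv f$ contributes $\pm m$.

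\section{Intersection numbers and proofs of main results}\label{sec:proofs}

We first determine the effect of a homeomorphism on intersection numbers.

\begin{lem}\label{lem:sign}
Let $h$ be a homeomorphism of $\PP^2$, acting on $H_2(\PP^2)\cong\ZZ$ by $\varepsilon=\pm1$. If $h$ maps a plane curve $\mcB_1$ onto a plane curve $\mcB_2$, then it gives a degree-preserving bijection between their irreducible components, and
\[
h(S)\cdot\mcB_2=\varepsilon\,(S\cdot\mcB_1)
\]
for every $2$-chain $S$ whose boundary misses $\mcB_1$.
\end{lem}

\begin{proof}
The set $\Sigma:=\sing\mcB_1\cup h^{-1}(\sing\mcB_2)$ is finite. The irreducible components of $\mcB_1$ and $\mcB_2$ are the closures of the connected components of $\mcB_1\setminus\Sigma$ and $\mcB_2\setminus h(\Sigma)$, so they correspond under $h$.

Let $C$ be a component of $\mcB_1$. Then $h$ induces an isomorphism between the infinite cyclic groups \eqref{eq:dual} for $C$ and for $h(C)$. Hence $h(S)\cdot h(C)=\varepsilon_C\,(S\cdot C)$ for a sign $\varepsilon_C$ independent of $S$. Taking for $S$ a line gives $\varepsilon\deg h(C)=\varepsilon_C\deg C$. Degrees are positive, so $\varepsilon_C=\varepsilon$ and $\deg h(C)=\deg C$. Summing over $C$ gives the formula.
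\end{proof}

We next describe the kernel of $\tau_{[\WCC]}$ by intersection numbers.

\begin{prop}\label{prop:key}
Let $[\WCC]=(D;\mcC_1,\dots,\mcC_k)$, $n=n_{[\WCC]}$ and $\bm a\in\ZZ^{\oplus k}$. Put $U:=D\setminus\bigcup_j\mcC_j$ and $Z:=\sum_j a_j\mcC_j$. Then $\tau_{[\WCC]}(\bm a)=0$ if and only if $n$ divides $S\cdot Z$ for every $2$-chain $S$ in $\PP^2$ with boundary in $U$.
\end{prop}

\begin{proof}
The degree $d$ of $Z$ is a multiple of $n$. Let $f$ be a rational function on $\PP^2$ with $\dv f=Z-dL$, and put $V:=U\setminus L$. We show that the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\tau_{[\WCC]}(\bm a)=0$;
\item $f|_D=g^n$ for some meromorphic function $g$ on $D$;
\item $n$ divides $w(f,\gamma)$ for every $1$-cycle $\gamma$ in $V$;
\item $n$ divides $S\cdot Z$ for every $2$-chain $S$ with boundary in $U$.
\end{enumerate}

(a)$\Leftrightarrow$(b). The divisor of $f|_D$ is $n\sum_j a_j\ft_j$, and a meromorphic function on $D$ is determined by its divisor up to a constant factor.

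(b)$\Leftrightarrow$(c). If $f|_D=g^n$, then $w(f,\gamma)=n\,w(g,\gamma)$. Conversely, continuation along a loop $\gamma$ in $V$ multiplies a local branch of $f^{1/n}$ by $\exp(2\pi\sqrt{-1}\,w(f,\gamma)/n)$. So under (c) such a branch extends to a holomorphic function $g$ on the connected surface $V$. Since $|g|=|f|^{1/n}$, the function $g$ is meromorphic at the finitely many points of $D\setminus V$.

(c)$\Leftrightarrow$(d). If $\partial S$ lies in $V$, then \eqref{eq:arg} gives
\[
w(f,\partial S)=S\cdot Z-d\,(S\cdot L)\equiv S\cdot Z\pmod n .
\]
Every $1$-cycle in $V$ is such a boundary because $H_1(\PP^2)=0$. Thus (d) implies (c). If $\partial S$ only lies in $U$, we push it off the finite set $U\cap L$ by adding to $S$ a $2$-chain contained in $U$. This does not change $S\cdot Z$, so (c) implies (d).
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:main}}]
Put $U_i:=D_i\setminus\bigcup_j\mcC_{i,j}$. As $h(U_1)=U_2$, the map $S\mapsto h(S)$ is a bijection from the $2$-chains with boundary in $U_1$ to those with boundary in $U_2$. Lemma~\ref{lem:sign}, applied to each $\mcC_{1,j}$, gives
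\[
h(S)\cdot\sum_j a_j\mcC_{2,\rho(j)}=\varepsilon\,\Big(S\cdot\sum_j a_j\mcC_{1,j}\Big).
\]
By Proposition~\ref{prop:key}, $\tau_{[\WCC_1]}(\bm a)=0$ if and only if $\tau_{[\WCC_2]}(\rho(\bm a))=0$. Both groups $G[\WCC_i]$ are then isomorphic to the quotient of $\ZZ^{\oplus k}$ by the common kernel.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
Let $h:(\PP^2,\WCC_1)\to(\PP^2,\WCC_2)$ be a homeomorphism. The equivalence map induced by $h$ is admissible by (1). So $h(D_1)=D_2$ and $h(\mcC_{1,j})=\mcC_{2,\rho(j)}$ for an admissible permutation $\rho$. Now Proposition~\ref{prop:main} contradicts (2).
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:main}}]
Suppose that (2) fails, so that $\tau_{[\WCC_1]}$ and $\tau_{[\WCC_2]}\circ\rho$ have the same kernel $R$ for some admissible $\rho$. Then $G[\WCC_1]\cong\ZZ^{\oplus k}/R\cong G[\WCC_2]$, and $\ft_{1,j}$ corresponds to $\ft_{2,\rho(j)}$ under this isomorphism. Hence (i), (ii) and (iii) all fail.
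\end{proof}

\section{Remarks on previous results}\label{sec:remarks}

In this section we keep the notation of Proposition~\ref{prop:key} and its proof.

\subsection{Splitting numbers}
Let $W\subset\ZZ/n\ZZ$ be the group of residues of the numbers $w(f,\gamma)$, where $\gamma$ runs over the $1$-cycles in $V$. The equivalence of (a) and (c), applied to the multiples of $\bm a$, shows that $\tau_{[\WCC]}(\bm a)$ has order $|W|$. On the other hand, $W$ is the monodromy group of the cyclic cover $y^n=f$ over $V$. The preimage of $V$ therefore has $n/\ord(\tau_{[\WCC]}(\bm a))$ connected components. This is the formula for the splitting number of $D$ in \cite[Proposition~3.7]{abst}, which goes back to \cite[Proposition~2.5]{shirane2017}.

\subsection{The smoothness of \texorpdfstring{$D$}{D}}
The introduction of \cite{abst} proposes an extension to singular $D$; see \cite{shirane2018} for related results on reducible curves. Let $D$ be any plane curve, and suppose that $L$ and the $\mcC_j$ meet $D$ only in finitely many smooth points of $D$. Then the $\ft_j$ are Cartier divisors, and we let $\tau_{[\WCC]}$ take values in the group $\pic(D)$ of line bundles. Proposition~\ref{prop:key}, and with it Proposition~\ref{prop:main}, still holds.

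To see this, replace (b) by the condition that $f|_V$ has a continuous $n$-th root. This is equivalent to (c) by the lifting criterion for the covering $z\mapsto z^n$ of $\CC^*$, and the proof of (c)$\Leftrightarrow$(d) is unchanged. If the Cartier divisor $\sum_j a_j\ft_j$ equals $\dv g$, then $f|_D/g^n$ is a regular function on the connected reduced projective curve $D$. It is therefore constant, and a root exists. Conversely, a continuous root $g$ agrees near each point of $V$ with the restriction of a holomorphic branch of $f^{1/n}$ on $\PP^2$, so it is a holomorphic unit there. At the points of $D\setminus V$, which are smooth, it is meromorphic as before. Thus $\mcO_D(\sum_j a_j\ft_j)$ is analytically trivial, and hence trivial by GAGA \cite{serre}.

\section{Shimada's construction and prescribed torsion classes}\label{sec:example}

Let $D$ be a smooth plane curve of degree $d_0\ge3$, and fix positive integers $m$ and $n$ with
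\[
m\ge d_0-3,\qquad mn>d_0 .
\]
We realize every $n$-torsion class on $D$ by a smooth curve of degree $mn$. We use Bertini's theorem in the following form: on a smooth complex projective variety, a general member of a linear system is smooth away from the base locus \cite[Chapter~III, 10.9 and 10.9.2]{hartshorne}.

\begin{lem}\label{lem:reduced}
Every divisor $M$ of degree $md_0$ on $D$ is linearly equivalent to a sum of $md_0$ distinct points.
\end{lem}

\begin{proof}
Let $K:=(d_0-3)\fo_D$, a canonical divisor, and let $P\in D$. If $m>d_0-3$, then $K-M+2P$ has negative degree. If $m=d_0-3$, it has degree $2$; in that case $d_0\ge4$, so $K$ is very ample and $D$ is a non-hyperelliptic curve of genus at least $3$. In both cases $h^0(K-M+2P)\le1$. By Riemann--Roch,
\[
h^0(M)-h^0(M-2P)=2+h^0(K-M)-h^0(K-M+2P)\ge1 .
\]
As this holds for every $P$, the system $|M|$ is non-empty and its fixed part is reduced. The moving part has no base points, so its general member misses the fixed part and is reduced by Bertini's theorem.
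\end{proof}

\begin{prop}\label{prop:realize}
For every $\ft\in\pic^0(D)[n]$ there is a smooth curve $C$ of degree $mn$ such that $(D\cdot C)_P=n$ at each $P\in D\cap C$, and the torsion class of $(D;C)$ is $\ft$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:reduced}, the class $m\fo_D+\ft$ contains a reduced effective divisor $\fd$. We have $n\fd\sim mn\,\fo_D$. Since $H^1(\PP^2,\mcO(mn-d_0))=0$, every section of $\mcO_D(mn)$ extends to $\PP^2$, so some form $A$ of degree $mn$ cuts out $n\fd$ on $D$.

Let $F=0$ be the equation of $D$, and consider the linear system of curves
\[
\lambda A+FQ=0\qquad\big(\lambda\in\CC,\ Q\in H^0(\PP^2,\mcO(mn-d_0))\big).
\]
Its base points are the points of $\fd$, and a general member is smooth elsewhere by Bertini's theorem. Smoothness at a base point $P$ is an open condition, and the member $FQ=0$ satisfies it when $Q(P)\ne0$. Hence a general member $C$ is smooth and has $\lambda\ne0$. Then $C|_D=n\fd$. So the integer attached to $(D;C)$ is $n$, and its torsion class is $\fd-m\fo_D=\ft$.
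\end{proof}

The genus $p$ of $D$ is positive and $\pic^0(D)[n]\cong(\ZZ/n\ZZ)^{2p}$. For each positive divisor $\nu$ of $n$, we may therefore choose a class of order $\nu$. Let $C_\nu$ be a curve realizing it as in Proposition~\ref{prop:realize}.

\begin{cor}\label{cor:tuple}
The curves $D+C_\nu$ form a Zariski $N$-tuple, where $N$ is the number of positive divisors of $n$.
\end{cor}

\begin{proof}
Each curve consists of two smooth components, of degrees $d_0$ and $mn$, which meet with multiplicity $n$ at $md_0$ points. These data determine the combinatorics. Since $mn\ne d_0$, Lemma~\ref{lem:sign} shows that a homeomorphism $(\PP^2,D+C_\nu)\to(\PP^2,D+C_{\nu'})$ sends $D$ to $D$ and $C_\nu$ to $C_{\nu'}$. Proposition~\ref{prop:main} then gives $\ZZ/\nu\ZZ\cong\ZZ/\nu'\ZZ$, so $\nu=\nu'$.
\end{proof}

\begin{rem}
For $d_0=3$ these are the curves of \cite{shimada2003}, and Corollary~\ref{cor:tuple} is due to Shirane \cite{shirane2017}; explicit equations in some cases are given in \cite{tt}. For quartics, the passage from $\ft$ to $|\fo_D+\ft|$ follows the classical correspondence between non-zero $2$-torsion classes and the $63$ families of contact conics (cf.\ \cite[Remark~4.3]{shimada2022}).
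\end{rem}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:example}}]
Apply Corollary~\ref{cor:tuple} with $d_0=4$, $m=1$ and $n=6$. The positive divisors of $6$ are $1$, $2$, $3$ and $6$.
\end{proof}

\end{document}
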